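\documentclass[12pt, leqno]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=28truemm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Conventions}

\newcommand{\BA}{\mathbf{A}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mW}{\mathrm{W}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\dt}{\mathrm{dt}}
\newcommand{\rsw}{\mathrm{rsw}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\gr}{\mathrm{gr}}
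\newcommand{\pr}{\mathrm{pr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\cform}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dimtot}{dimtot}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Characteristic cycle of a clean rank one sheaf\\ and a wildly ramified covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yatagawa proved that, in codimension two, the singular support and the characteristic cycle of a rank one sheaf with clean ramification are pulled back from a partially logarithmic cotangent bundle.
We give a short proof that works in every codimension, and so also proves her conjecture on this formula.
A wildly ramified covering turns a logarithmic pole into a regular differential, and a deformation of this covering to a Kummer covering determines the multiplicities.
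\end{abstract}

\section*{Introduction}

A constructible \'etale sheaf $\mg$ on a smooth variety $X$ has a singular support $SS(\mg)\subset T^{*}X$, due to Beilinson (\cite{be}), and a characteristic cycle $CC(\mg)$, due to Saito (\cite{sacc}).
Both are characterized through vanishing cycles, and it is a basic problem to express them by invariants of ramification.
We treat the sheaf $j_{!}\mf$, where $j\colon U\to X$ is the complement of a divisor $D$ with simple normal crossings in characteristic $p>0$, and $\mf$ is smooth of rank $1$ on $U$.

Saito solved the problem for strongly non-degenerate ramification (\cite[Theorem 7.14]{sacc}), and hence in codimension $1$.
Yatagawa solved it for rank one sheaves on surfaces (\cite[Theorem 6.1]{yacc}).
In \cite{ya}, she attached to a union $D'$ of components of $D$ the notion of $\log$-$D'$-clean ramification, which is Kato's cleanliness (\cite{kalog}) for $D'=D$.
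Under this condition she defined a cycle $CC^{\log}_{D'}(j_{!}\mf)$ on $T^{*}X(\log D')$, with support $S^{\log}_{D'}(j_{!}\mf)$.
Write $\tau_{D'}\colon T^{*}X\to T^{*}X(\log D')$ for the canonical morphism.
Our result is the following.

\begin{thm}[Theorems \ref{thmss} and \ref{thmcc}, Corollary \ref{corss}]
\label{thmintro}
Let $X$ be of pure dimension $d$.
Let the ramification of $\mf$ be $\log$-$D'$-clean along $D$, and wild along each component of $D$ outside $D'$.
\begin{enumerate}
\item[(1)] We have $SS(j_{!}\mf)\subset\tau_{D'}^{-1}(S^{\log}_{D'}(j_{!}\mf))$.
\item[(2)] If $\tau_{D'}^{-1}(S^{\log}_{D'}(j_{!}\mf))$ has dimension $d$, then
\[
SS(j_{!}\mf)=\tau_{D'}^{-1}(S^{\log}_{D'}(j_{!}\mf)),\qquad
CC(j_{!}\mf)=\tau_{D'}^{!}CC^{\log}_{D'}(j_{!}\mf).
\]
\end{enumerate}
\end{thm}

\noindent
The main theorem of \cite{ya} (Theorem 0.1 there) is assertion (2) under the further hypothesis that every component of $\tau_{D'}^{-1}(S^{\log}_{D'}(j_{!}\mf))$ has base of codimension $\le 2$ in $X$.
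Without that hypothesis, the formula for $CC(j_{!}\mf)$ is \cite[Conjecture 4.35]{ya}.
Assertion (1) was known for $D'=D$ (\cite[Subsection 3.2]{yacc}) and under the dimension hypothesis of (2) (\cite[Corollary 4.31]{ya}).

The proof in \cite{ya}, which is the only earlier one known to us, bounds the singular support by means of dilatations, lists the components of the bound, and cuts $X$ down to a surface.
It then compares with the formula of \cite{yacc}, which rests on Kato's resolution of non-clean points and on global index formulas.
We need none of these steps.
We take from \cite{ya} only its definitions, and we use no theorem of \cite{yacc}.
The only explicit characteristic cycle that we quote is Saito's, for $D'=\emptyset$.

Here is the idea.
Put $q=p^{2}$, and let $t$ be an equation of a component of $D'$ along which $\mf$ is wild.
On the covering
\[
t=v^{q}(v+1)\qquad\text{we have}\qquad \dlog t=\frac{dv}{v+1}.
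\]
Let $\rho\colon Y\to X$ be its local branch of degree $q$ around $v=0$.
Then $T^{*}X(\log D')$ pulls back to a logarithmic cotangent bundle of $Y$ with one pole fewer, and $\rho^{*}\mf$ is clean for this smaller set of poles.
By induction the theorem holds on $Y$.
Since $j_{!}\mf$ is a direct summand of $\rho_{*}\rho^{*}j_{!}\mf$, we get (1).
We also get
\[
CC(\rho_{*}\rho^{*}j_{!}\mf)=q\cdot\tau_{D'}^{!}CC^{\log}_{D'}(j_{!}\mf).
\]
It remains to see that the left-hand side is $q\cdot CC(j_{!}\mf)$.
For this we use the family of coverings $t=v^{q}(v+c)$, $c\in\BA^{1}$.
Assertion (1), applied to its total space, shows that the characteristic cycle of the direct image does not depend on $c$.
At $c=0$ we have a Kummer covering of degree $q+1$, which just multiplies $CC(j_{!}\mf)$ by $q+1$.

Several ingredients have precedents.
Base change by $t=v^{e}w$ is a standard way to compare logarithmic and non-logarithmic ramification of a local field; see \cite{as1} and \cite[4.2]{ks}.
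The method of proving that a characteristic cycle is constant in a family, by bounding the singular support of the family, is that of Yatagawa's homotopy invariance (\cite[Section 5]{yacc}, \cite[Subsection 4.5]{ya}).
She deforms the Witt vector defining $\mf$, whereas we deform a covering.
The tame components are removed by the same d\'evissage as in \cite[Subsection 4.3]{ya}.

Section \ref{seccond} contains the definitions from ramification theory and their behavior under pull-back.
Section \ref{seccc} states the results on singular supports and characteristic cycles that we use.
In Section \ref{seccov} we construct the coverings and prove (1).
In Section \ref{seccomp} we prove (2).

\begin{conv}
The field $k$ is perfect of characteristic $p>0$, and $q=p^{2}$.
The scheme $X$ is smooth of finite type and of pure dimension $d$ over $k$.
The divisor $D$ has simple normal crossings and irreducible components $D_{i}$ ($i\in I$), and $j\colon U=X-D\to X$ is the inclusion.
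We write $K_{i}$ for the fraction field of the completed local ring at the generic point of $D_{i}$.
We fix $I'\subset I$, and put $D'=\bigcup_{i\in I'}D_{i}$ and $\tau=\tau_{D'}$.

The coefficient field $\Lambda$ is finite of characteristic $\neq p$, and $\mf$ is a smooth sheaf of $\Lambda$-modules of rank $1$ on $U$.
Through a fixed embedding $\Lambda^{\times}\to\BQ/\BZ$, its character is an element $\chi\in H^{1}(U,\BQ/\BZ)$.

Cycles have rational coefficients.
A morphism of smooth schemes has a refined Gysin homomorphism.
It is functorial, commutes with proper push-forward, and is the usual pull-back if the morphism is flat (\cite[Proposition 6.6]{ful}).
\end{conv}

\section{Conductors}
\label{seccond}

\subsection{Local theory}

We recall the conductors of Brylinski, Kato and Matsuda (\cite{br}, \cite{kasw}, \cite{ma}), indexed as in \cite[Section 1]{yafil}.
Let $K$ be a complete discrete valuation field of characteristic $p$, with valuation ring $\mo_{K}$, maximal ideal $\fm_{K}=(\varpi)$ and residue field $F_{K}$.
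Put
\begin{align*}
\fil_{n}W_{s}(K)&=\{(a_{s-1},\ldots,a_{0})\mid p^{i}\ord_{K}(a_{i})\ge -n\text{ for all }i\} &&(n\ge 0),\\
\fil'_{n}W_{s}(K)&=\fil_{n-1}W_{s}(K)+V^{s-s'}\fil_{n}W_{s'}(K),\quad s'=\min\{s,\ord_{p}n\} &&(n\ge 1).
\end{align*}
A character $\chi\in H^{1}(K,\BQ/\BZ)$ lies in $\fil_{n}$ (resp.\ $\fil'_{n}$) if its $p$-part is the Artin--Schreier--Witt character of some $a\in\fil_{n}W_{s}(K)$ (resp.\ $a\in\fil'_{n}W_{s}(K)$).
The least such $n$ is $\sw(\chi)$ (resp.\ $\dt(\chi)$).
Tameness of $\chi$ is equivalent to $\sw(\chi)=0$, and also to $\dt(\chi)=1$.

By \cite[Proposition 10.7]{asan}, \cite[Proposition 3.2.3]{ma} and \cite[Proposition 1.17]{yafil}, there are injective homomorphisms
\begin{equation}
\label{eqphi}
\begin{aligned}
\gr_{n}H^{1}(K,\BQ/\BZ)&\to\fm_{K}^{-n}\Omega^{1}_{\mo_{K}}(\log)\otimes_{\mo_{K}}F_{K}^{1/p} &&(n\ge 1),\\
\gr'_{n}H^{1}(K,\BQ/\BZ)&\to\fm_{K}^{-n}\Omega^{1}_{\mo_{K}}\otimes_{\mo_{K}}F_{K}^{1/p} &&(n\ge 2).
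\end{aligned}
\end{equation}
They send the class of the character of $a$ to $-\sum_{i}a_{i}^{p^{i}-1}da_{i}$, with one exception:
for the second map and $(p,n)=(2,2)$, one adds $\sqrt{\overline{a_{0}\varpi^{2}}}\,d\varpi/\varpi^{2}$.
For a wild character $\chi$, its images at the levels $\sw(\chi)$ and $\dt(\chi)$ are the refined Swan conductor $\rsw(\chi)$ and the characteristic form $\cform(\chi)$.

\begin{lem}
\label{lemloc}
Let $L/K$ be an extension of complete discrete valuation fields of ramification index $e$, and let $\chi\in H^{1}(K,\BQ/\BZ)$ be wild.
\begin{enumerate}
\item[(1)] Let $e=1$.
If $\rsw(\chi)$ has non-zero image in the corresponding module for $L$, then $\sw(\chi|_{L})=\sw(\chi)$ and this image is $\rsw(\chi|_{L})$.
The same holds for $\dt$ and $\cform$.
\item[(2)] Let $e=q$ and $n=\sw(\chi)$.
Then $\Omega^{1}_{\mo_{K}}(\log)$ maps into $\Omega^{1}_{\mo_{L}}$.
If $\rsw(\chi)$ has non-zero image in $\fm_{L}^{-qn}\Omega^{1}_{\mo_{L}}\otimes F_{L}^{1/p}$, then $\dt(\chi|_{L})=qn$ and this image is $\cform(\chi|_{L})$.
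\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $W_{s}(K)\to W_{s}(L)$ preserves both filtrations, and $\varpi$ remains a uniformizer.
So the maps (\ref{eqphi}) commute with restriction to $L$.
By hypothesis, the class of $\chi|_{L}$ in the relevant graded piece is therefore non-zero.

(2) Write $\varpi=u\varpi_{L}^{q}$ with a unit $u$.
Then $\dlog\varpi=du/u$, which gives the first claim.
Represent the $p$-part of $\chi$ by $a\in\fil_{n}W_{s}(K)$, and put $s'=\min\{s,\ord_{p}(qn)\}$.
For $s'\le i<s$ we have $p^{i}\nmid n$, so $p^{i}\ord_{K}(a_{i})>-n$ and $p^{i}\ord_{L}(a_{i})>-qn$.
Hence
\[
a=(a_{s-1},\ldots,a_{s'},0,\ldots,0)+V^{s-s'}(a_{s'-1},\ldots,a_{0})\in\fil'_{qn}W_{s}(L).
\]
As $qn>2$, the exceptional term does not occur.
The second map in (\ref{eqphi}) thus sends the class of $\chi|_{L}$ to $-\sum_{i}a_{i}^{p^{i}-1}da_{i}$.
This is the image of $\rsw(\chi)$, and it is non-zero by hypothesis.
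\end{proof}

The inequality $qn>2$ is our only reason for taking $q=p^{2}$ rather than $q=p$.

\subsection{The $\log$-$D'$-characteristic cycle}

Let $I_{\mW}\subset I$ be the set of $i$ for which $\chi|_{K_{i}}$ is wild.
Put
\[
Z=\bigcup_{i\in I_{\mW}}D_{i},\qquad R=\sum_{i\in I}n_{i}D_{i},\qquad
n_{i}=\begin{cases}\sw(\chi|_{K_{i}})&(i\in I'),\\ \dt(\chi|_{K_{i}})&(i\notin I').\end{cases}
\]
Let $Z^{1/p}=(Z,\mo_{Z}^{1/p})$.
It is reduced, and finite and radicial over $Z$.

\begin{defn}[{\cite[Definitions 1.22, 1.29]{ya}}]
\label{defclean}
The ramification of $\mf$ is \emph{$\log$-$D'$-clean} along $D$ if there is a nowhere vanishing section
\[
\cform^{D'}(\mf)\in\Gamma\bigl(Z^{1/p},\Omega^{1}_{X}(\log D')(R)|_{Z^{1/p}}\bigr)
\]
whose germ at the generic point of $D_{i}^{1/p}$, for $i\in I_{\mW}$, is $\rsw(\chi|_{K_{i}})$ if $i\in I'$ and $\cform(\chi|_{K_{i}})$ if $i\notin I'$.
If moreover $I-I'\subset I_{\mW}$, we call $(X,D,D',\mf)$ a \emph{clean datum}.
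\end{defn}

The section is determined by these germs.
For a clean datum, it spans a line subbundle $L'\subset T^{*}X(\log D')\times_{X}Z^{1/p}$.
For $i\in I_{\mW}$, let $L_{i}\subset T^{*}X(\log D')$ be the image of $L'|_{D_{i}^{1/p}}$.
It is closed and irreducible of dimension $d$, and its geometric fibers over $D_{i}$ are lines as sets.
Let $[L_{i}]$ be the multiple of the corresponding prime cycle whose geometric generic fiber over $D_{i}$ has multiplicity $1$.

\begin{defn}[{\cite[Definition 4.1]{ya}}]
For a clean datum, we put
\begin{align*}
S^{\log}_{D'}(j_{!}\mf)&=T^{*}_{X}X(\log D')\cup\bigcup_{i\in I_{\mW}}L_{i},\\
CC^{\log}_{D'}(j_{!}\mf)&=(-1)^{d}\Bigl([T^{*}_{X}X(\log D')]+\sum_{i\in I_{\mW}}n_{i}[L_{i}]\Bigr),
\end{align*}
where $T^{*}_{X}X(\log D')$ is the zero section.
\end{defn}

\begin{rem}
The cycle $[L_{i}]$ is the push-forward of $[L'|_{D_{i}^{1/p}}]$ divided by the degree $p^{d-1}$ of $D_{i}^{1/p}\to D_{i}$.
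If the line bundle descends to $D_{i}$, then $[L_{i}]$ is the cycle of the descended bundle.
The division is not displayed in \cite[Definition 4.1]{ya}, but this is the normalization of \cite[Theorem 7.14]{sacc} and of the computations in \cite{ya}, such as Example 5.14 there.
\end{rem}

From now on we abbreviate
\[
S=S^{\log}_{D'}(j_{!}\mf),\qquad A=CC^{\log}_{D'}(j_{!}\mf),\qquad C=\tau^{-1}(S).
\]
Since $\tau$ is a morphism of smooth schemes of the same dimension, each irreducible component of $C$ has dimension $\ge d$.

\subsection{Admissible pull-backs}

\begin{defn}
\label{defadm}
Let $(X,D,D',\mf)$ be a clean datum.
Let $h\colon Y\to X$ be a flat morphism from a smooth scheme of pure dimension, such that $E=h^{-1}(D)_{\red}$ has simple normal crossings.
Let $E'$ be a union of components of $E$.
We call $h$, together with $E'$, \emph{admissible} if the following two conditions hold.
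\begin{enumerate}
\item[(a)] Let $E_{l}$ be a component of $E$, lying over $D_{i}$ and of multiplicity $e_{l}$ in $h^{*}D_{i}$. Then one of the following holds:
\begin{itemize}
\item $e_{l}=1$, and $E_{l}\subset E'$ if and only if $i\in I'$;
\item $e_{l}=q$, $i\in I'\cap I_{\mW}$, and $E_{l}\not\subset E'$.
\end{itemize}
\item[(b)] Pull-back of forms induces a locally split injection $h^{*}\Omega^{1}_{X}(\log D')\to\Omega^{1}_{Y}(\log E')$.
\end{enumerate}
\end{defn}

For instance, a smooth morphism is admissible with $E'=h^{-1}(D')$.

\begin{prop}[{cf.\ \cite[Lemma 1.27]{ya}}]
\label{propadm}
Let $h$ be admissible.
Then $(Y,E,E',h^{*}\mf)$ is a clean datum, and its wild components are those lying over $Z$.
Denote by $S_{Y}$, $A_{Y}$, $C_{Y}$ the objects attached to it.
Then $S_{Y}$ is the image of $S\times_{X}Y$ under
\begin{equation}
\label{eqdh}
T^{*}X(\log D')\times_{X}Y\to T^{*}Y(\log E').
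\end{equation}
If $\dim Y=d$, then (\ref{eqdh}) is an isomorphism and identifies $A_{Y}$ with the flat pull-back of $A$.
\end{prop}

\begin{proof}
A component of $E$ over a tame $D_{i}$ is tame, and it lies in $E'$ by (a).
Put $Z_{Y}=h^{-1}(Z)_{\red}$.
By (b), the pull-back of $\cform^{D'}(\mf)$ is a nowhere vanishing section of $\Omega^{1}_{Y}(\log E')(h^{*}R)|_{Z_{Y}^{1/p}}$.
By (a), Lemma \ref{lemloc} applies at each generic point of $Z_{Y}$.
It shows that $h^{*}\mf$ is wild there, that its conductor divisor is $h^{*}R$, and that this section has the germs required in Definition \ref{defclean}.
This proves all but the last sentence.

If $\dim Y=d$, the two bundles in (\ref{eqdh}) have the same rank, so the map is an isomorphism.
Comparing geometric generic fibers over each $E_{l}$, we see that the flat pull-back of $[L_{i}]$ is $\sum_{l}e_{l}[L_{l}]$, summed over the components $E_{l}$ above $D_{i}$.
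The conductor along $E_{l}$ is $e_{l}n_{i}$, so $A$ pulls back to $A_{Y}$.
\end{proof}

The same proof shows that cleanliness is preserved by extension of $k$ to an algebraic closure, and that $S$ and $A$ are compatible with it.
So are singular supports and characteristic cycles.
\emph{We therefore assume from now on that $k$ is algebraically closed.}

\section{Singular support and characteristic cycle}
\label{seccc}

\subsection{Known results}

Let $\mg$ be a constructible complex of $\Lambda$-modules on $X$.
Its singular support is a closed conical subset of $T^{*}X$ of pure dimension $d$ (\cite[Theorem 1.3]{be}).
It contains the singular support of every direct summand of $\mg$.

\begin{thm}[Milnor formula, {\cite[Theorems 5.9, 5.18]{sacc}}]
\label{thmmilnor}
Let $\Sigma\supset SS(\mg)$ be closed and conical of pure dimension $d$.
Then $CC(\mg)$ is the only $d$-cycle on $\Sigma$ such that
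\[
-\dimtot\phi_{w}(\mg,f)=(CC(\mg),df)_{w}
\]
whenever $f$ is a morphism from an \'etale $X$-scheme $W$ to a smooth curve, and $w\in W$ is a closed point such that the section $df$ avoids $\Sigma$ on a punctured neighborhood of $w$.
\end{thm}

Both $SS$ and $CC$ commute with \'etale pull-back, and $CC$ is additive in distinguished triangles (\cite[Theorem 1.4]{be}, \cite[Lemmas 5.11, 5.13]{sacc}).
Since $j_{!}\mf[d]$ is perverse, \cite[Proposition 5.14]{sacc} gives
\begin{equation}
\label{eqsupp}
SS(j_{!}\mf)=\text{the support of }CC(j_{!}\mf).
\end{equation}

Let $h\colon Y\to X$ be a morphism, with $Y$ smooth of pure dimension $d'$.
It gives a correspondence
\[
T^{*}Y\xleftarrow{\ dh\ }T^{*}X\times_{X}Y\xrightarrow{\ \pr\ }T^{*}X.
\]
For $\Sigma$ as above, $h$ is \emph{properly $\Sigma$-transversal} if $\Sigma\times_{X}Y$ has pure dimension $d'$ and meets the kernel of $dh$ only in the zero section.
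In this case $dh$ is finite on $\Sigma\times_{X}Y$.

\begin{thm}[{\cite[Theorem 7.6]{sacc}}]
\label{thmpull}
If $SS(\mg)\subset\Sigma$ and $h$ is properly $\Sigma$-transversal, then $CC(h^{*}\mg)=(-1)^{d-d'}dh_{*}\pr^{!}CC(\mg)$.
\end{thm}

\begin{thm}[{special case of \cite[Theorem 0.1]{sy}}]
\label{thmsy}
Let $\me$ be a smooth sheaf on $U$ that is trivialized by a Galois covering of degree prime to $p$.
Then $CC(j_{!}(\mf\otimes\me))=\rank\me\cdot CC(j_{!}\mf)$.
\end{thm}

Indeed, monodromy elements of $p$-power order act trivially on $\me$, so $\mf\otimes\me$ and $\mf^{\oplus\rank\me}$ have the same wild ramification in the sense of \cite{sy}.

\begin{thm}[{\cite[Definition 1.42]{yafil}, \cite[Proposition 4.13, Theorem 7.14]{sacc}}]
\label{thmnondeg}
Let $D'=\emptyset$ and $I=I_{\mW}$.
Then the forms $\cform(\chi|_{K_{i}})$ are the germs of a section of $\Omega^{1}_{X}(R)|_{Z^{1/p}}$.
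If this section vanishes nowhere, then $SS(j_{!}\mf)=S^{\log}_{\emptyset}(j_{!}\mf)$ and $CC(j_{!}\mf)=CC^{\log}_{\emptyset}(j_{!}\mf)$.
\end{thm}

Saito states his formula for non-degenerate ramification in terms of the invariants of \cite{sacot}.
These agree with the invariants above by \cite[Corollary 2.13, Theorem 3.1]{yafil}.

\subsection{Finite direct images}

Suppose that $h\colon Y\to X$ is finite.
For a closed conical subset $\Sigma'\subset T^{*}Y$, put
\[
h_{\circ}\Sigma'=\pr(dh^{-1}(\Sigma')),\qquad
h_{!}=\pr_{*}dh^{!}\colon CH_{d'}(\Sigma')\to CH_{d}(h_{\circ}\Sigma').
\]
For a constructible complex $\mg$ on $Y$, \cite[Lemma 2.2 (ii)]{be} gives
\begin{equation}
\label{eqsspush}
SS(h_{*}\mg)\subset h_{\circ}SS(\mg).
\end{equation}
The next lemma is an elementary local case of the push-forward formula (cf.\ \cite[Theorem 2.2.5]{sacond}).

\begin{lem}
\label{lempush}
Let $h$ be finite, and let $\Sigma'\supset SS(\mg)$ be closed and conical of pure dimension $d'$.
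If $\dim h_{\circ}\Sigma'\le d$, then $CC(h_{*}\mg)=h_{!}CC(\mg)$.
\end{lem}

\begin{proof}
Every component of $dh^{-1}(\Sigma')$ has dimension $\ge d$, and $\pr$ is finite.
So $\Sigma=h_{\circ}\Sigma'$ has pure dimension $d$, and it contains $SS(h_{*}\mg)$.
Let $W$, $f$, $w$ be as in Theorem \ref{thmmilnor}; by base change we may take $W=X$.
If $d(fh)$ lies in $\Sigma'$ at a point $y$, then $df$ lies in $\Sigma$ at $h(y)$.
Hence the Milnor formula applies to $fh$ at each $y\in h^{-1}(w)$.
Vanishing cycles commute with finite direct image, so
\begin{align*}
-\dimtot\phi_{w}(h_{*}\mg,f)&=-\sum_{y\mapsto w}\dimtot\phi_{y}(\mg,fh)\\
&=\sum_{y\mapsto w}(CC(\mg),d(fh))_{y}=(h_{!}CC(\mg),df)_{w}.
\end{align*}
For the last equality, note that $d(fh)$ is the composite of $dh$ with the base change of the section $df$ along $\pr$, and use the properties of Gysin maps recalled in the Conventions.
We conclude by the uniqueness in Theorem \ref{thmmilnor}.
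\end{proof}

For a closed immersion the dimension hypothesis is automatic, since $dh$ is then a surjection of vector bundles.

\begin{lem}
\label{lemadmpush}
Let $(X,D,D',\mf)$ be a clean datum, and let $h\colon Y\to X$ be admissible and finite of degree $e\ge1$.
Then $h_{\circ}C_{Y}=C$, and $h_{!}\tau_{E'}^{!}A_{Y}=e\cdot\tau^{!}A$ in $CH_{d}(C)$.
\end{lem}

\begin{proof}
The isomorphism (\ref{eqdh}) gives a finite flat morphism $g\colon T^{*}Y(\log E')\to T^{*}X(\log D')$ satisfying
\[
g\circ\tau_{E'}\circ dh=\tau\circ\pr .
\]
By Proposition \ref{propadm}, $S_{Y}=g^{-1}(S)$ and $A_{Y}=g^{*}A$.
Hence $dh^{-1}(C_{Y})=\pr^{-1}(C)$ and $dh^{!}\tau_{E'}^{!}A_{Y}=\pr^{*}\tau^{!}A$.
Now push forward by $\pr$, which is finite and flat of degree $e$.
\end{proof}

\section{Coverings and a bound for the singular support}
\label{seccov}

In this section and the next, $(X,D,D',\mf)$ is a clean datum.
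Let $r(X)$ be the largest number of components $D_{i}$ with $i\in I'\cap I_{\mW}$ that pass through one point.
We argue by induction on $r(X)$, for all clean data of all dimensions at once.
By Proposition \ref{propadm}, the assertions of Theorem \ref{thmintro} are \'etale local on $X$, and \'etale localization does not increase $r(X)$.
Near a closed point we may choose \'etale coordinates $t_{1},\ldots,t_{d}$ with $I\subset\{1,\ldots,d\}$ and $D_{i}=(t_{i}=0)$.

\subsection{The case of tame logarithmic poles}

\begin{prop}
\label{proptame}
If $I'\cap I_{\mW}=\emptyset$, then $\dim C=d$, $CC(j_{!}\mf)=\tau^{!}A$, and $SS(j_{!}\mf)\subset C$.
\end{prop}

\begin{proof}
The last assertion follows from the others by (\ref{eqsupp}).
Choose coordinates as above.
The set $S$ and the cycle $A$ depend only on the $p$-part of $\chi$, and so does $CC(j_{!}\mf)$ by Theorem \ref{thmsy}.
We may thus assume that $\chi$ has $p$-power order.
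Then $\chi$ is unramified at the generic points of $D'$.
By purity, $\mf$ extends to a smooth sheaf $\mf_{0}$ on $X-Z$.
Let $\mg$ be the zero extension of $\mf_{0}$ to $X$.

The section that Theorem \ref{thmnondeg} attaches to $\mf_{0}$ is mapped by $\tau$ to $\cform^{D'}(\mf)$, because this holds at the generic points of $Z^{1/p}$.
So it vanishes nowhere, and that theorem computes $C_{0}=SS(\mg)$ and $A_{0}=CC(\mg)$.
Moreover, $\tau$ maps the line bundle on $Z^{1/p}$ spanned by this section isomorphically onto $L'$.
Therefore $C_{0}$ meets the kernel of $\tau$ only in the zero section, $\tau$ is finite on $C_{0}$, and
\[
S=\tau(C_{0}),\qquad A=\tau_{*}A_{0}.
\]

For $J\subset I'$, let $i_{J}\colon D_{J}=\bigcap_{i\in J}D_{i}\to X$ be the inclusion, with $D_{\emptyset}=X$.
The kernel of $di_{J}$ is spanned by the $dt_{i}$ with $i\in J$, so it is killed by $\tau$.
As $Z\cap D_{J}$ is a divisor on $D_{J}$, the set $C_{J}=C_{0}\times_{X}D_{J}$ has pure dimension $d-\sharp J$.
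Thus $i_{J}$ is properly $C_{0}$-transversal.
Let $A_{J}$ be the Gysin pull-back of $A_{0}$ to $T^{*}X\times_{X}D_{J}$; it is a cycle on $C_{J}$.
In the Grothendieck group we have $[j_{!}\mf]=\sum_{J}(-1)^{\sharp J}[i_{J*}i_{J}^{*}\mg]$.
By Theorem \ref{thmpull} and Lemma \ref{lempush}, it follows that
\begin{equation}
\label{eqtame}
CC(j_{!}\mf)=\sum_{J\subset I'}(di_{J})^{*}(di_{J})_{*}A_{J}.
\end{equation}

We now compute $\tau^{!}\tau_{*}A_{0}$.
Identify $C_{0}\times_{X}T^{*}X$ with $C_{0}\times\BA^{d}$ so that the second projection is
\[
\sigma\colon(\xi,\eta)\mapsto\xi+\sum_{i=1}^{d}\eta_{i}\,dt_{i}.
\]
In it, the fiber product $C_{0}\times_{T^{*}X(\log D')}T^{*}X$ is defined by the $d$ coordinates of $\tau(\sum\eta_{i}dt_{i})$.
These are $t_{i}\eta_{i}$ for $i\in I'$ and $\eta_{i}$ for $i\notin I'$.
As a set, the fiber product is $\bigcup_{J\subset I'}C_{J}\times\BA^{J}$, which has dimension $d$.
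Its image under $\sigma$ is $C$, so $\dim C=d$.
Since Gysin maps commute with proper push-forward,
\begin{align*}
\tau^{!}\tau_{*}A_{0}
&=\sigma_{*}\Bigl(\prod_{i\in I'}(\Div t_{i}+\Div\eta_{i})\cdot\prod_{i\notin I'}\Div\eta_{i}\cdot(A_{0}\times[\BA^{d}])\Bigr)\\
&=\sum_{J\subset I'}\sigma_{*}(A_{J}\times[\BA^{J}]).
\end{align*}
Finally, $C_{J}\times\BA^{J}=C_{J}\times_{T^{*}D_{J}}(T^{*}X\times_{X}D_{J})$, with $\sigma$ as the second projection.
By flat base change, $\sigma_{*}(A_{J}\times[\BA^{J}])=(di_{J})^{*}(di_{J})_{*}A_{J}$.
So $\tau^{!}A$ equals the right-hand side of (\ref{eqtame}).
\end{proof}

\subsection{A family of coverings}

We give $X\times\BA^{1}$ the clean datum pulled back from $X$, and write $c$ for the coordinate of $\BA^{1}$.

\begin{prop}
\label{propcov}
Let $1\in I'\cap I_{\mW}$, and let $x\in D_{1}$ be a closed point.
After replacing $X$ by an \'etale neighborhood of $x$, there is a finite flat morphism $\pi\colon\widetilde{X}\to X\times\BA^{1}$ of degree $q+1$ with the following properties.
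\begin{enumerate}
\item[(1)] The morphism $\pi$ is admissible.
\item[(2)] Its fiber at $c=0$ restricts to a $\mu_{q+1}$-torsor over $U$.
\item[(3)] Its fiber at $c=1$ is $X\sqcup Y$, where $\rho\colon Y\to X$ is admissible, finite of degree $q$, and \'etale over $U$.
\item[(4)] We have $r(Y)<r(X)$. If $\dim C=d$, then $\dim C_{Y}=d$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose coordinates at $x$, and define $\widetilde{X}$ by adjoining a root $v$ of the monic equation
\[
v^{q}(v+c)=t_{1}.
\]
Property (2) is clear.

(1) Put $w=v+c$.
Then $\widetilde{X}$ is the base change of the \'etale morphism $X\to\BA^{d}$ by
\[
\BA^{d+1}\to\BA^{d},\qquad(v,w,t_{2},\ldots,t_{d})\mapsto(v^{q}w,t_{2},\ldots,t_{d}).
\]
So $\widetilde{X}$ is smooth, with \'etale coordinates $v,w,t_{2},\ldots,t_{d}$.
The reduced inverse image of $D$ is defined by $vw\prod_{i\in I-\{1\}}t_{i}$.
Take logarithmic poles along the divisor of $w\prod_{i\in I'-\{1\}}t_{i}$.
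Condition (a) of Definition \ref{defadm} holds because $t_{1}=v^{q}w$.
Condition (b) holds because
\[
\dlog t_{1}=\dlog w,\qquad dc=w\,\dlog w-dv.
\]

(3) The fiber at $c=1$ has \'etale coordinates $v,t_{2},\ldots,t_{d}$.
At $x$, its equation reduces to the product of the coprime polynomials $v+1$ and $v^{q}$.
By Hensel's lemma, over an \'etale neighborhood of $x$ this fiber splits as $X\sqcup Y$, where $Y$ has degree $q$ and $v+1$ is invertible on $Y$.
The reduced inverse image $E\subset Y$ of $D$ is defined by $v\prod_{i\in I-\{1\}}t_{i}$.
Let $E'$ be the divisor of $\prod_{i\in I'-\{1\}}t_{i}$.
Condition (a) is again clear.
On $Y$ we have
\[
\dlog t_{1}=\frac{dv}{v+1},\qquad dt_{1}=v^{q}\,dv.
\]
The first equality gives (b).
The second shows that $\rho$ is \'etale where $v\neq0$.

(4) Shrink $X$ so that, for each $i\in I$, the divisor $(t_{i}=0)$ is irreducible and contains $x$.
Then $r(X)=\sharp(I'\cap I_{\mW})$.
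The wild components of $E'$ lie in the smooth divisors $(t_{i}=0)$ with $i\in(I'\cap I_{\mW})-\{1\}$, so $r(Y)<r(X)$.

Assume that $\dim C=d$.
Where $v\neq0$, the set $C_{Y}$ is an \'etale pull-back of $C$ and has dimension $d$.
The locus in $(v=0)$ where exactly $m$ of the $t_{i}$ with $i\in I'-\{1\}$ vanish has dimension $\le d-1-m$.
Over this locus, the kernel of $\tau_{E'}$ has rank $m$ and the fibers of $S_{Y}$ are lines.
So the fibers of $C_{Y}$ there have dimension $\le m+1$.
Hence $\dim C_{Y}=d$.
\end{proof}

\subsection{The bound}

\begin{thm}
\label{thmss}
For every clean datum, $SS(j_{!}\mf)\subset C$.
\end{thm}

\begin{proof}
We use induction on $r(X)$ and work near a closed point $x$.
If $x$ lies on no $D_{i}$ with $i\in I'\cap I_{\mW}$, we apply Proposition \ref{proptame}.
Otherwise, take $\rho\colon Y\to X$ as in Proposition \ref{propcov}.
Over $U$ it is finite \'etale of degree $q$, and $q$ is invertible in $\Lambda$.
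By the trace map, $j_{!}\mf$ is a direct summand of $\rho_{*}\rho^{*}j_{!}\mf$.
The sheaf $\rho^{*}j_{!}\mf$ is the zero extension of $\rho^{*}\mf$, so its singular support lies in $C_{Y}$ by induction.
Now (\ref{eqsspush}) and Lemma \ref{lemadmpush} give
\[
SS(j_{!}\mf)\subset SS(\rho_{*}\rho^{*}j_{!}\mf)\subset\rho_{\circ}C_{Y}=C.\qedhere
\]
\end{proof}

\section{Computation of the characteristic cycle}
\label{seccomp}

\begin{thm}
\label{thmcc}
For every clean datum with $\dim C=d$, we have $CC(j_{!}\mf)=\tau^{!}A$ in $Z_{d}(C)$.
\end{thm}

\begin{proof}
We again use induction on $r(X)$ and work near a closed point.
By Proposition \ref{proptame}, we may assume that we have $\pi$ and $\rho$ as in Proposition \ref{propcov}.
By (4) of that proposition, the induction hypothesis applies to $Y$ and gives $CC(\rho^{*}j_{!}\mf)=\tau_{E'}^{!}A_{Y}$.
We have $SS(\rho^{*}j_{!}\mf)\subset C_{Y}$, and $\rho_{\circ}C_{Y}=C$ has dimension $d$.
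So Lemmas \ref{lempush} and \ref{lemadmpush} yield
\begin{equation}
\label{eqrho}
CC(\rho_{*}\rho^{*}j_{!}\mf)=q\cdot\tau^{!}A.
\end{equation}

Consider the sheaf $\mh=\pi_{*}\pi^{*}\pr_{1}^{*}j_{!}\mf$ on $X\times\BA^{1}$.
Apply Theorem \ref{thmss} on $\widetilde{X}$, and then (\ref{eqsspush}), Lemma \ref{lemadmpush} and Proposition \ref{propadm}.
We obtain
\[
SS(\mh)\subset\pi_{\circ}C_{\widetilde{X}}=C_{X\times\BA^{1}}=C\times T^{*}_{\BA^{1}}\BA^{1},
\]
where $T^{*}_{\BA^{1}}\BA^{1}$ is the zero section.
The right-hand side has pure dimension $d+1$.
Hence $CC(\mh)=-B\times[T^{*}_{\BA^{1}}\BA^{1}]$ for some $d$-cycle $B$ on $C$.
Each inclusion $X\times\{c\}\to X\times\BA^{1}$ is properly transversal to $C\times T^{*}_{\BA^{1}}\BA^{1}$.
By Theorem \ref{thmpull}, the restriction $\mh_{c}$ of $\mh$ to $X\times\{c\}$ satisfies $CC(\mh_{c})=B$ for every $c\in k$.

By proper base change and Proposition \ref{propcov} (2) and (3),
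\[
\mh_{0}=j_{!}(\mf\otimes\me),\qquad \mh_{1}=j_{!}\mf\oplus\rho_{*}\rho^{*}j_{!}\mf,
\]
where $\me$ has rank $q+1$ and is trivialized by a $\mu_{q+1}$-torsor.
By Theorem \ref{thmsy} and (\ref{eqrho}), the equality $CC(\mh_{0})=CC(\mh_{1})$ reads
\[
(q+1)\cdot CC(j_{!}\mf)=CC(j_{!}\mf)+q\cdot\tau^{!}A.
\]
Therefore $CC(j_{!}\mf)=\tau^{!}A$.
\end{proof}

\begin{cor}
\label{corss}
For every clean datum with $\dim C=d$, we have $SS(j_{!}\mf)=C$.
\end{cor}

\begin{proof}
The cycle $(-1)^{d}A$ is effective with support $S$.
For each component $V$ of $S$, all components of $\tau^{-1}(V)$ have the expected dimension $d$.
They therefore occur in $\tau^{!}[V]$ with positive multiplicity (\cite[Proposition 7.1]{ful}).
So $\tau^{!}A$ has support $C$, and we conclude by Theorem \ref{thmcc} and (\ref{eqsupp}).
\end{proof}

This completes the proof of Theorem \ref{thmintro}.
We end with an example in which bases of every codimension occur.

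\begin{exa}
Let $X=\BA^{d}$ and $D'=D=(t_{1}\cdots t_{d}=0)$.
Let $\mf$ be given by the Artin--Schreier equation $z^{p}-z=1/(t_{1}\cdots t_{d})$.
Then $R=D$ and $\cform^{D}(\mf)=(\sum_{i}\dlog t_{i})/(t_{1}\cdots t_{d})$, so the datum is clean.
Write covectors as $\sum\xi_{i}dt_{i}$.
The inverse image under $\tau$ of the zero section is defined by $t_{l}\xi_{l}=0$ for all $l$.
That of $L_{i}$ is defined by $t_{i}=0$ and $t_{l}\xi_{l}=0$ for $l\neq i$.
These are complete intersections of dimension $d$, and Theorem \ref{thmcc} gives
\[
CC(j_{!}\mf)=(-1)^{d}\sum_{J\subset\{1,\ldots,d\}}(1+\sharp J)\,[T^{*}_{D_{J}}X].
\]
\end{exa}

\end{document}
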